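\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\rm Br}}
\def\NS{{\rm NS}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Aut{{\rm Aut}}
\def\Alt{{\rm Alt}}
\def\Bi{{\rm Bi}}
\def\rk{{\rm rk}}
\def\tr{{\rm tr}}
\def\even{{\rm even}}
\def\H{{\rm H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\O{{\cal O}}
\def\cQ{{\cal Q}}
\def\lra{\longrightarrow}

\title{Norms and the invariant Brauer group\\ of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Orr, Skorobogatov, Valloni and Zarhin
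on the invariant Brauer group of an abelian variety over an algebraically closed
field. For a complex torus attached to an order with involution, we show that
this group is dual to the fixed subring modulo the additive span of norms. This
settles the cyclotomic case, and gives all the required examples with a group of
order 2, algebraic or not, by one explicit construction.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field $k$, or a
complex torus. Write $m,\pi_1,\pi_2\colon A\times A\to A$ for the group law and
the two projections. Following Y.~Cao \cite{C18}, one considers the
{\em invariant Brauer group}
$$\Br_A(A)=\{\alpha\in\Br(A)\mid m^*\alpha\in\pi_1^*\Br(A)+\pi_2^*\Br(A)\}.$$
Its elements of order invertible in $k$ form a subgroup $\Br_A(A)(p')$, which is
the whole group in characteristic zero.

Orr, Skorobogatov, Valloni and Zarhin showed that this group is small and often
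zero, but that it does not always vanish. Their main results
\cite[Thms.~1.1, 1.2]{OSVZ} are the next two theorems. The aim of this paper is
to give simpler proofs of both.

\begin{theo}\label{a}
Suppose that $k$ is algebraically closed and ${\rm char}(k)\neq2$. For every
abelian variety $A$ over $k$ we have $\Br_A(A)(p')\cong(\Z/2)^n$ with
$$n\leq\rk_\Z(\End(A))-\rk_\Z(\NS(A)).$$
Each of the following conditions implies that $n=0$:

{\rm (i)} $A$ is a product of elliptic curves;

{\rm (ii)} ${\rm char}(k)=0$ and $A$ is isogenous to $E^g$ for an elliptic curve
$E$ with CM;

{\rm (iii)} ${\rm char}(k)=0$, and $A$ is simple and has CM by the ring of
integers of a cyclotomic field (of degree $2\dim(A)$);

{\rm (iv)} ${\rm char}(k)>2$ and $A$ is supersingular.
\end{theo}

\begin{theo}\label{b}
The group $\Z/2$ occurs as the invariant Brauer group of

{\rm (i)} a simple non-algebraisable complex torus of any given dimension $g\geq3$;

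{\rm (ii)} a simple complex abelian variety of any given dimension $g\geq3$;

{\rm (iii)} a simple complex abelian surface of CM type, and also a non-simple one.
\end{theo}

In \cite{OSVZ} the group is described through the cohomology of an involution
acting on $2$-adic lattices. Theorem \ref{a} (ii) is deduced there from a theorem
of Schoen \cite{Sch92}, and Theorem \ref{a} (iii) from a study of the different
and the Galois module structure of cyclotomic rings. Theorem \ref{b} takes four
constructions. Two of them combine Baire's theorem with the structure of
orthogonal and unitary Lie algebras, and two are calculations with dual lattices.

We replace these tools by two observations. The first is that the pullback of an
invariant class along a homomorphism $u$ is additive in $u$. So the group
vanishes once an odd multiple of the identity is written as a sum of
endomorphisms that kill it. The second is the formula
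$$\Br_A(A)\cong\Hom\big(R/\langle x\bar x\mid x\in\O\rangle,\ \Z/2\big).$$
Here $\O$ is a commutative order with an involution, $R$ is its fixed subring,
$A=\O_\R/\O$ has a primitive complex structure, and the brackets denote the
additive span. For a cyclotomic ring the norms visibly span $R$. For
$\O=R[\sqrt{-1}]$ the quotient is the cokernel of squaring on $R/2$, so finding
examples comes down to choosing a polynomial with one double root modulo $2$.

The bound in Theorem \ref{a} is Proposition \ref{bound}, cases (i) and (iv) are
Corollary \ref{easy}, case (ii) is Proposition \ref{power}, and case (iii) is
Corollary \ref{cyclo}. The formula above is Proposition \ref{norm}, and
Theorem \ref{b} is proved in Section \ref{examples}. The method also extends case
(iii) to the ring of integers of any CM field, see Remark \ref{max}.

We assume no result of \cite{OSVZ}, but keep several of its ideas: the use of
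$m^*-\pi_1^*-\pi_2^*$ with the Kummer sequence, the argument with $[-1]$ for the
exponent, and the passage to isogenies of odd degree. Proposition \ref{quad} is a
variant of the descriptions in \cite[Prop.~3.5, \S3.3]{OSVZ}, and our two
surfaces have lattices of the same shape as those in \cite[\S\S5.1, 5.2]{OSVZ}.
Skorobogatov \cite[\S3]{Sko} later extended the argument for the exponent to
$p$-primary torsion; he too uses the restriction to the factors of $A\times A$
that appears in our proof of the bound. Primitive CM types and their
polarisations are classical \cite[\S22]{M}. For earlier constructions of
non-algebraisable tori from number fields see \cite{OZ95,BZ}.

For $g\geq3$ our examples have multiplication by a field of degree $2g$, whereas
those of \cite{OSVZ} have endomorphism algebra $\Q$ or $\Q(i)$. We do not discuss
the results of \cite{OSVZ} over non-closed fields.

\section{Definitions}\label{defi}

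Throughout, $k$ is algebraically closed and ${\rm char}(k)\neq2$. The letters
$A$ and $B$ stand for abelian varieties over $k$ or for complex tori (in which
case $k=\C$), and $g=\dim(A)$. The Brauer group of an abelian variety is the
torsion group $\H^2_{\rm\acute et}(A,\G_m)$. That of a complex torus is the
torsion subgroup of $\H^2(A,\O_A^*)$. The two agree for complex abelian varieties
\cite[Prop.~1.3]{Sch05}, and they vanish for a point and for an elliptic curve.
A complex torus is {\em simple} if it has no non-zero proper subtorus.

We use three standard facts.

\smallskip

(A) Let $N$ be invertible in $k$, and fix an isomorphism $\mu_N\cong\Z/N$. Then
$\H^2(A,\mu_N)$ is the group $\Alt(A[N])$ of bilinear forms
$\beta\colon A[N]\times A[N]\to\Z/N$ with $\beta(x,x)=0$ for all $x$, see
\cite[\S15]{Mil86}, \cite[\S1]{M}. The Kummer sequence gives an exact sequence,
functorial for homomorphisms:
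\begin{equation}\label{kummer}
0\lra\NS(A)/N\lra\Alt(A[N])\lra\Br(A)[N]\lra0.
\end{equation}

(B) If $A$ is an abelian variety, then $\NS(A)$ is free of finite rank.
Restriction to $A\times0$ and $0\times A$ is a split surjection
$\NS(A\times A)\to\NS(A)^2$. Its kernel is isomorphic to $\Hom(A,A^\vee)$, which
is free of the same rank as $\End(A)$. See \cite[\S19]{M},
\cite[Prop.~1.7]{SZ14}.

\smallskip

(C) Let $A=\Lambda_\R/\Lambda$ be a complex torus with complex structure $J$.
Let $\Bi_J(\Lambda)$ be the group of bilinear forms
$b\colon\Lambda\times\Lambda\to\Z$ such that $b(Jx,Jy)=b(x,y)$ on $\Lambda_\R$.
Then $\NS(A)$ is the subgroup of alternating forms in $\Bi_J(\Lambda)$, and its
map to $\Alt(A[N])$ is reduction modulo $N$. The torus is an abelian variety if
and only if some $E\in\NS(A)$ satisfies $E(Jx,x)>0$ for all non-zero
$x\in\Lambda_\R$. See \cite[\S\S2, 3]{M}.

\smallskip

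We write $\delta=m^*-\pi_1^*-\pi_2^*$, both on Brauer classes and on forms.

\begin{lem}\label{add}
The group $\Br_A(A)$ is the kernel of $\delta\colon\Br(A)\to\Br(A\times A)$. If
$\alpha\in\Br_A(A)$ and $u,v\in\Hom(B,A)$, then
$(u+v)^*\alpha=u^*\alpha+v^*\alpha$ and $u^*\alpha\in\Br_B(B)$.
\end{lem}
{\em Proof.} If $m^*\alpha=\pi_1^*\alpha_1+\pi_2^*\alpha_2$, then restriction to
the two factors gives $\alpha_1=\alpha_2=\alpha$. This proves the first claim.
Pulling back $\delta\alpha=0$ along $(u,v)\colon B\to A\times A$ gives
additivity. Additivity for $u\pi_1,u\pi_2\colon B\times B\to A$ says that
$\delta(u^*\alpha)=0$. $\Box$

\section{Abelian varieties over algebraically closed fields}

\subsection{Basic properties}

\begin{lem}\label{crit}
{\rm (i)} The group $\Br_A(A)(p')$ is killed by $2$. Hence it is the kernel of
$\delta$ on $\Br(A)[2]$.

{\rm (ii)} Suppose that $[d]=u_1+\ldots+u_r$ in $\End(A)$, where $d$ is odd and
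each $u_j^*$ kills $\Br_A(A)(p')$. Then $\Br_A(A)(p')=0$. The condition on $u_j$
holds if $u_j$ is a composition of homomorphisms $A\to B\to A$ with
$\Br_B(B)(p')=0$.
\end{lem}
{\em Proof.} Let $\alpha\in\Br_A(A)(p')$. Additivity gives
$[-1]^*\alpha=-\alpha$. But $[-1]$ acts trivially on $\Alt(A[N])$, so
$[-1]^*\alpha=\alpha$ by (\ref{kummer}). This proves (i). In (ii) we have
$\alpha=d\alpha=[d]^*\alpha=\sum u_j^*\alpha=0$. The last assertion holds
because the pullback of $\alpha$ to $B$ lies in $\Br_B(B)(p')$. $\Box$

\begin{cor}\label{easy}
If $A$ is a product of elliptic curves or is supersingular, then
$\Br_A(A)(p')=0$.
\end{cor}
{\em Proof.} We apply Lemma \ref{crit} (ii) with $d=1$. In the first case the
identity is the sum of the projectors onto the elliptic factors.

In the second case $A$ is isogenous to a power of a supersingular elliptic curve,
so $\End(A)$ has rank $4g^2$. The injection $\End(A)/2\to\End(A[2])$ is therefore
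bijective. Choose a basis of $A[2]$ and lift the coordinate projectors to
$u_1,\ldots,u_{2g}\in\End(A)$, taking $u_1=1-u_2-\ldots-u_{2g}$. An alternating
form pulls back to zero along a map of rank one, so each $u_j^*$ kills
$\Br(A)[2]$ by (\ref{kummer}). $\Box$

\medskip

In cases (ii) and (iii) of Theorem \ref{a} we may assume that $k=\C$. Indeed, the
data descend to an algebraically closed subfield of $k$ that embeds into $\C$. An
extension of algebraically closed fields does not change torsion points,
endomorphism rings or N\'eron--Severi groups. So it preserves the hypotheses and,
by (\ref{kummer}), the kernel of $\delta$ on $\Br(A)[2]$. Case (ii) is then
contained in the next statement. Its proof is a version at the prime $2$ of the
classical splitting of modules over quadratic orders, cf.~\cite{Bas63}.

\begin{prop}\label{power}
Let $A=\C^g/\Lambda$ be a complex torus. If $\Lambda_\Q$ is stable under scalar
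multiplication by an imaginary quadratic field $K\subset\C$, then $\Br_A(A)=0$.
\end{prop}
{\em Proof.} We use induction on $g$, the case $g\leq1$ being clear. Write the
order $\{a\in K\mid a\Lambda\subset\Lambda\}$ as $\Z+\Z\omega$. It contains
neither $\omega/2$ nor $(\omega-1)/2$, so $\omega$ does not act on $\Lambda/2$ as
a scalar. Hence there is a $v\in\Lambda$ such that $v$ and $\omega v$ are
linearly independent modulo $2$. Choose $l\in\Hom(\Lambda,\Z)$ with $l(v)$ even
and $l(\omega v)$ odd, and put
$$\lambda(x)=(l(x),l(\omega x))\in\Z^2,\qquad
\Lambda_1=\Z v+\Z\omega v,\qquad \Lambda_2=\ker(\lambda).$$
The determinant $d=l(v)l(\omega^2v)-l(\omega v)^2$ of $\lambda$ on $\Lambda_1$ is
odd, and $d\Lambda\subset\Lambda_1\oplus\Lambda_2$. Both summands are stable
under $\omega$, because $\omega^2\in\Z+\Z\omega$. They therefore define complex
tori $A_1$ and $A_2$, of dimensions $1$ and $g-1$, to which the inductive
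hypothesis applies. The two components of $x\mapsto dx$ give $[d]=u_1+u_2$, where
$u_j$ factors through $A_j$. Now use Lemma \ref{crit} (ii). $\Box$

\subsection{Upper bound}

Let $P\subset\Alt(A[2])$ be the inverse image of $\Br_A(A)(p')$. By
(\ref{kummer}) and Lemma \ref{crit} (i),
\begin{equation}\label{P}
P=\{\beta\mid\delta\beta\in\NS(A\times A)/2\},\qquad
\Br_A(A)(p')=P/(\NS(A)/2).
\end{equation}
Expanding $\beta(x+y,x'+y')$ we find
\begin{equation}\label{delta}
(\delta\beta)\big((x,y),(x',y')\big)=\beta(x,y')+\beta(y,x').
\end{equation}

\begin{prop}\label{bound}
If $A$ is an abelian variety, then $\Br_A(A)(p')\cong(\Z/2)^n$ with
$n+\rk_\Z(\NS(A))\leq\rk_\Z(\End(A))$.
\end{prop}
{\em Proof.} By (\ref{delta}), the map $\delta$ is injective on $\Alt(A[2])$, and
$\delta\beta$ restricts to zero on both factors. Thus $P$ embeds into the kernel
of $\NS(A\times A)/2\to(\NS(A)/2)^2$, which has dimension $\rk_\Z(\End(A))$ by
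(B). By (\ref{P}), the dimension of $P$ is $n+\rk_\Z(\NS(A))$. $\Box$

\subsection{Calculating with quadratic forms}

Let $A=\Lambda_\R/\Lambda$ be a complex torus. Let $\cQ$ be the group of
functions $x\mapsto b(x,x)$ on $\Lambda$, where $b\in\Bi_J(\Lambda)$. We call
such a function, and also the form $b$, {\em even} if $b(x,x)$ is even for all
$x\in\Lambda$.

\begin{prop}\label{quad}
We have $\Br_A(A)\cong\cQ^\even/2\cQ$.
\end{prop}
{\em Proof.} We claim that $P$ consists of the reductions modulo $2$ of the even
forms in $\Bi_J(\Lambda)$. If $\delta\beta$ is the reduction of
$E\in\NS(A\times A)$, then by (\ref{delta}) the $J$-invariant form
$b(x,y)=E((x,0),(0,y))$ reduces to $\beta$. It is even since $\beta$ is
alternating. Conversely, the reduction $\beta$ of an even form
$b\in\Bi_J(\Lambda)$ is alternating, hence symmetric. So $\delta\beta$ is the
reduction of $b(x,y')-b(x',y)$, which belongs to $\NS(A\times A)$ by (C). This
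proves the claim. Now (\ref{P}) gives
$$\Br_A(A)\cong\Bi_J(\Lambda)^\even/\big(2\Bi_J(\Lambda)+\NS(A)\big),$$
and $\NS(A)$ is the kernel of the surjection $\Bi_J(\Lambda)\to\cQ$. $\Box$

\section{Complex multiplication}\label{CM}

\subsection{The norm formula}

Let $K$ be a commutative $\Q$-algebra of dimension $2g$ with an involution
$x\mapsto\bar x$, and let $\O\subset K$ be an order stable under the involution.
Let $J\in K_\R$ satisfy $J^2=-1$ and $\bar J=-J$. Multiplication by $J$ makes
$A=K_\R/\O$ a complex torus of dimension $g$.

We call $J$ {\em primitive} if $J\notin K'_\R$ for every proper $\Q$-subalgebra
$K'\subset K$ (subalgebras contain $1$). Note that if $K'$ is given by linear
equations with rational coefficients, then $K'_\R$ is given by the same
equations.

\begin{lem}\label{simple}
If $A$ is simple, then $J$ is primitive. The converse holds when $K$ is a field.
\end{lem}
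{\em Proof.} Subtori of $A$ correspond to $\Q$-subspaces $U\subset K$ with
$JU_\R\subset U_\R$. A subalgebra $K'$ with $J\in K'_\R$ is a non-zero subspace
of this kind, which gives the first claim. If $J$ is primitive, then for any such
$U$ the subalgebra $\{a\in K\mid aU\subset U\}$ equals $K$, so $U$ is an ideal.
This gives the second. $\Box$

\medskip

Let $R=\{a\in\O\mid\bar a=a\}$, and let $S\subset R$ be the additive subgroup
generated by the norms $x\bar x$ for $x\in\O$. The identity $2a=(1+a)^2-a^2-1$
shows that $2R\subset S$.

\begin{prop}\label{norm}
Suppose that $J$ is primitive. Then $\Bi_J(\O)$ consists of the forms
$\varphi(x\bar y)$ with $\varphi\in\Hom(\O,\Z)$, and
$$\Br_A(A)\cong\Hom(R/S,\Z/2).$$
\end{prop}
{\em Proof.} The forms $\varphi(x\bar y)$ are $J$-invariant because $J\bar J=1$.
Conversely, let $b\in\Bi_J(\O)$. The equations $b(ax,y)=b(x,\bar ay)$, for all
$x,y\in K$, define a subalgebra of $K$. They are satisfied by $a=J$, so they hold
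for all $a\in K$. Hence $b(x,y)=b(x\bar y,1)$, and we take $\varphi=b(-,1)$.

Thus $\cQ$ consists of the functions $\varphi(x\bar x)$. Since
$2R\subset S\subset R$, such a function and the restriction $\varphi|_R$
determine each other. Every element of $\Hom(R,\Z)$ extends to $\O$, as $\O/R$ is
torsion-free. So $\cQ\cong\Hom(R,\Z)$ and $\cQ/2\cQ\cong\Hom(R,\Z/2)$. The
function $\varphi(x\bar x)$ is even exactly when $\varphi\bmod2$ vanishes on $S$.
We conclude by Proposition \ref{quad}. $\Box$

\subsection{Cyclotomic fields}

\begin{cor}\label{cyclo}
Let $K=\Q(\zeta)$ be a cyclotomic field of degree $2g$, where $\zeta$ is a root of
unity, and let $\O=\Z[\zeta]$. If $A$ is a simple complex abelian variety of
dimension $g$ with $\O\subset\End(A)$, then $\Br_A(A)=0$.
\end{cor}
{\em Proof.} The lattice $\Lambda$ of $A$ is isomorphic to a fractional ideal of
the Dedekind ring $\O$, so $\Lambda/2$ is a cyclic $\O$-module. After rescaling
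we can assume that $1\in\Lambda$ generates $\Lambda/2$. Then $\O\subset\Lambda$
has odd index $d$. The complex structure commutes with $K$, so it is
multiplication by some $J\in K_\R\cong\C^g$. The coordinates of $J$ are $\pm i$,
whence $\bar J=-J$. The torus $B=K_\R/\O$ is isogenous to $A$, so it is simple
and $J$ is primitive.

The ring $R=\Z[\zeta+\zeta^{-1}]$ is spanned by $1$ and the elements
$$\zeta^j+\zeta^{-j}=(1+\zeta^j)(1+\zeta^{-j})-2,$$
all of which lie in $S$. Hence $\Br_B(B)=0$ by Proposition \ref{norm}. Since
$[d]\colon A\to A$ factors through $B$, Lemma \ref{crit} (ii) applies. $\Box$

\medskip

This completes the proof of Theorem \ref{a}.

\begin{rem}\label{max}{\rm
The corollary holds for the ring of integers $\O$ of any CM field $K$. Only the
equality $S=R$ needs a new argument. The traces $x+\bar x$ form an ideal $T$ of
$R$ with $2\in T\subset S$, and the norm induces a ring homomorphism
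$\O\to R/T$ with image $S/T$. A prime of $R$ dividing $T$ lies over $2$ and is
ramified in $K$, since the trace is locally surjective at unramified primes. At
such a prime the norm sends a uniformiser to a uniformiser and induces squaring,
a bijection, on the residue field. By the Chinese remainder theorem,
$\O\to R/T$ is surjective.}
\end{rem}

\section{Complex tori with invariant Brauer group $\Z/2$}\label{examples}

\subsection{The construction}

Let $f\in\Z[t]$ be a monic polynomial of degree $g\geq2$ with distinct complex
roots such that
\begin{equation}\label{f}
f\equiv t^2h\bmod2,\qquad\text{where $h\in\F_2[t]$ is square-free and $h(0)\neq0$.}
\end{equation}
Put $R=\Z[t]/(f)$ and $F=R_\Q$. Choose $c\in1+2R$ and put
$$\O=R[\theta]/(\theta^2+c),\qquad K=\O_\Q,\qquad
\overline{a+b\theta}=a-b\theta\quad(a,b\in F).$$
The fixed subring of $\O$ is $R$. Let $J$ and $A=K_\R/\O$ be as in
Section \ref{CM}.

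\begin{prop}\label{constr}
Suppose that $J$ is primitive.

{\rm (i)} We have $\Br_A(A)\cong\Z/2$.

{\rm (ii)} If $f$ has only real roots and $c$ is positive at each of them, then
$A$ is an abelian variety of CM type.

{\rm (iii)} If $f$ has a non-real root, then $A$ is non-algebraisable.
\end{prop}
{\em Proof.} (i) The norm of $a+b\theta\in\O$ is $a^2+cb^2\equiv(a+b)^2\bmod2R$.
So $R/S$ is the cokernel of squaring on $R/2=\F_2[t]/(t^2h)$. This is a linear
endomorphism of a finite-dimensional $\F_2$-vector space, with kernel $\{0,th\}$.
Thus $R/S\cong\Z/2$, and we apply Proposition \ref{norm}.

(ii) Here $K$ is a product of CM fields and the involution is complex conjugation
on $K_\R\cong\C^g$. For $w\in K_\R$ with $\bar w=-w$, the form
$E_w(x,y)=\tr_{K_\R/\R}(wx\bar y)$ is alternating and $J$-invariant. The
quadratic form $E_w(Jx,x)$ is positive definite for $w=-J$, hence also for some
nearby $w\in F\theta$. A positive multiple of this $E_w$ is integral on $\O$, so
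$A$ is an abelian variety by (C). It is of CM type because
$K\subset\End(A)\otimes\Q$.

(iii) The algebra $F_\R$ has a factor $\C$, so it contains non-zero elements $x$
and $y$ with $y^2=-x^2$. Both are fixed by the involution. By
Proposition \ref{norm}, for any $E\in\NS(A)$ there is a $\varphi$ such that
$E(Jx,x)+E(Jy,y)=\varphi(Jx^2+Jy^2)=0$. So no $E$ satisfies the positivity
condition in (C). $\Box$

\medskip

It remains to choose $f$, $c$ and a primitive $J$.

\subsection{Dimension at least 3}

{\em Proof of Theorem \ref{b} (i) and (ii).} Let $g\geq3$. Put $r=g-2$ for part
(i) and $r=g$ for part (ii). We first find an irreducible $f$ that satisfies
(\ref{f}) and has exactly $r$ real roots. Take monic polynomials
$f_0,f_1\in\Z[t]$ of degree $g$ as follows: $f_0$ is irreducible modulo $3$ and
congruent to $t^2h$ modulo $2$, where $h\neq t$ is irreducible of degree $g-2$;
and $f_1$ has distinct roots, exactly $r$ of them real. For a positive multiple
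$N$ of $6$ let
$$f(t)=f_0(t)+N^gf_1(t/N)-t^g.$$
Then $f\equiv f_0\bmod6$, so $f$ is irreducible and satisfies (\ref{f}). As
$N\to\infty$, the polynomial $N^{-g}f(Nt)$ tends to $f_1$, so $f$ has exactly $r$
real roots for large $N$.

Take $c=1$. The field $F$ has a real place, so $K=F(\sqrt{-1})$ is a field. Let
$e\in F_\R$ be the idempotent of one real place, and define
$$J=(1-2e)\theta.$$
Then $J^2=-1$ and $\bar J=-J$.

Suppose that $J\in K'_\R$ for a subalgebra $K'\subset K$. The group $\Aut(\C)$
acts on $K_\C=K\otimes_\Q\C$ through the second factor. It preserves $K'_\C$,
fixes $\theta$, and permutes transitively the minimal idempotents
$e=e_1,e_2,\ldots,e_g$ of $F_\C\cong\C^g$. Hence $K'_\C$ contains all the
elements $(1-2e_j)\theta$, and also their sum $(g-2)\theta$. As $g\neq2$, it
contains $\theta$, and therefore every $e_j$. Thus $K'=K$ and $J$ is primitive.

By Lemma \ref{simple} the torus $A$ is simple. By Proposition \ref{constr} we
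have $\Br_A(A)\cong\Z/2$, and $A$ is non-algebraisable for $r=g-2$ and is an
abelian variety for $r=g$. $\Box$

\subsection{Abelian surfaces of CM type}

{\em Proof of Theorem \ref{b} (iii).} Take
$$f=t^2-2\quad\text{or}\quad f=t^2-2t,\qquad\text{and}\qquad c=5+2t.$$
Condition (\ref{f}) holds with $h=1$. The roots of $f$ are real and $c$ is
positive at each of them. The norm ${\rm N}_{F/\Q}(c)$ is $17$ or $45$,
respectively, so it is not a square. Let $J$ be any square root of $-1$ in
$K_\R\cong\C^2$; then $\bar J=-J$.

Suppose that $J\in K'_\R$ for a proper subalgebra $K'$. Then $K'_\R$ is a complex
vector space of real dimension less than $4$, so $K'_\R=\R+\R J$ and $K'$ is an
imaginary quadratic field. Choose $w\in K'$ whose square is a negative rational
number. Then $w\in\R J$, so $\bar w=-w$ and $w=a\theta$ with $a\in F$. Thus
$a^2c\in\Q^\times$. Taking norms shows that ${\rm N}_{F/\Q}(c)$ is a square, a
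contradiction.

So $J$ is primitive, and by Proposition \ref{constr} the torus $A$ is an abelian
surface of CM type with $\Br_A(A)\cong\Z/2$. For $f=t^2-2$ the algebra $K$ is a
field, so $A$ is simple by Lemma \ref{simple}. For $f=t^2-2t$ we have
$K\cong\Q(\sqrt{-5})\times\Q(\sqrt{-1})$, and each factor gives an elliptic curve
in $A$. $\Box$

\end{document}
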